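\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,mathptmx,cite,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ais}{ai-semiring}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Zm}{\mathbb{Z}_{\max}}
\newcommand{\fZ}{\flat(\mathbb{Z})}
\newcommand{\IN}{I(\mathbb{N})}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{Semiring identities of arbitrary inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S$ be an additively idempotent semiring, finite or infinite, whose multiplicative reduct is an inverse semigroup and which satisfies no identity $x+x^{m+1}\approx x$ with $m\ge1$. We prove that $S$ has a finite identity basis if and only if it has the same identities as the 5-element Brandt semiring or as the semiring of all partial injections of an infinite set. Consequently, we solve the Finite Basis Problem for periodic combinatorial inverse semigroups with any addition, and we solve it for all naturally semilattice-ordered inverse semigroups modulo the corresponding problem for quasi-identities of groups of finite exponent.
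\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
By an \emph{\ais} (additively idempotent semiring) we mean a semigroup $(S,\cdot)$ with a semilattice operation $+$ over which the multiplication distributes on both sides. Its \emph{additive order}, given by $a\le b\Leftrightarrow a+b=b$, is compatible with both operations. For terms $\bu,\bv$, the expression $\bu\le\bv$ abbreviates the identity $\bu+\bv\approx\bv$.

We write $\V(S)$ for the variety generated by $S$ and call two \ais{}s \emph{equationally equivalent} if they generate the same variety. If all identities of $S$ follow from finitely many of them, $S$ is \emph{finitely based} (FB); the Finite Basis Problem asks when this happens. We say that $S$ has \emph{infinite rank} if it has no identity basis in finitely many variables. Such an \ais\ is certainly not FB.

This paper deals with \emph{inverse \ais{}s}, that is, those whose multiplicative reducts are inverse semigroups. Inversion is not included in the signature. The class contains inverse semigroups of partial injections closed under intersection, but also distributive lattices and lattice-ordered groups. The Finite Basis Problem has been studied for these kinds of semirings separately \cite{Jac08,Vol21,JRZ,GV,MS,SY}. Our aim is to treat the whole class, with no finiteness assumption.

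\subsection{Overview of main results}
We denote the natural partial order of an inverse semigroup by $\preceq$, so that $a\preceq b$ means $a=aa^{-1}b$. An inverse \ais\ is \emph{natural}, or a \emph{naturally semilattice-ordered inverse semigroup}, if $a+b$ is always the infimum of $a$ and $b$ under $\preceq$. In this case $\le$ is the \emph{reverse} of $\preceq$. The basic example is the \ais\ $I(\Omega)$ of all partial injections of a set $\Omega$ under intersection and composition. The maps of rank at most 1 form its subsemiring $B_\Omega$. For $\Omega=\{1,2\}$, this is the 5-element Brandt semiring $B_2=\{0,e_{11},e_{12},e_{21},e_{22}\}$, and adding the identity map gives $B_2^1$.

Jackson, Ren, and Zhao \cite[Problem~7.7(3)]{JRZ} posed the finite natural case of the following problem.

\begin{problem}
\label{prob}
Which inverse \ais{}s are finitely based?
\end{problem}

Gusev and Volkov \cite[Theorem~4.2]{GV} proved that an \ais\ $S$ with $B_2^1\in\V(S)$ is not FB provided that $(S,\cdot)$ satisfies a specific infinite series of identities. They deduced that no finite combinatorial natural \ais\ $S$ with $B_2^1\in\V(S)$ is FB, and neither is $I(\Omega)$ for $1<|\Omega|<\infty$ \cite[Theorems~1.2 and~1.3]{GV}. Shaprynski\u{\i} \cite{Sha} found a finite basis for $B_2$. It is now known that no finite \ais\ whose variety contains the subsemiring $S_7=\{0,e_{12},1\}$ of $B_2^1$ is FB \cite{WYW,YS}, and that $B_2^1$ lies in no FB locally finite variety \cite{RYZ}. Shao and Yue \cite{SY} completed the finite natural case of Problem~\ref{prob}; they also treated Brandt semirings over arbitrary groups and flat extensions of arbitrary groups. Metcalfe and Santschi \cite{MS} showed that no nontrivial lattice-ordered group is FB as an \ais.

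Our main result puts no restriction on the cardinality, the subgroups, or the choice of addition, and it does not require $\V(S)$ to be locally finite. The role of $B_2^1$ is taken over by its 2-element subsemiring $T_2:=\{0,e_{12}\}$.

\begin{theorem}
\label{thm:main}
Let $S$ be an inverse \ais\ with $T_2\in\V(S)$. Then $S$ is finitely based if and only if it is equationally equivalent to $B_2$ or to $\IN$. In all other cases $S$ has infinite rank.
\end{theorem}

\begin{remark}
Since $B_2^1\notin\V(B_2)$, an inverse \ais\ $S$ with $B_2^1\in\V(S)$ is FB exactly when it is equationally equivalent to $\IN$. The latter contains free semigroups. Hence, for inverse reducts, the series of identities in \cite[Theorem~4.2]{GV} can be replaced by any single nontrivial semigroup identity. That theorem and the results of \cite{RYZ,WYW,YS} also cover non-inverse reducts, which we do not consider.
\end{remark}

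For natural \ais{}s we can dispense with the assumption on $T_2$.

\begin{theorem}
\label{thm:natural}
A natural \ais\ $S$ of any cardinality is finitely based if and only if one of the following holds:
\begin{enumerate}
\item $S$ is equationally equivalent to $B_2$ or to $\IN$;
\item $S$ satisfies $x^{m+1}\approx x$ for some $m\ge1$, and the class of all subgroups of $(S,\cdot)$ has a finite basis of quasi-identities.
\end{enumerate}
\end{theorem}

The next two statements extend Theorems~1.2 and~1.3 of \cite{GV}, respectively.

\begin{corollary}
\label{cor:comb}
An \ais\ whose multiplicative reduct is a periodic combinatorial inverse semigroup is finitely based if and only if its multiplication is idempotent or it is equationally equivalent to $B_2$.
\end{corollary}

\begin{corollary}
\label{cor:rook}
For a nonempty set $\Omega$, the \ais\ $I(\Omega)$ is finitely based if and only if $\Omega$ is a singleton or is infinite.
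\end{corollary}

\begin{remark}
The condition $T_2\in\V(S)$ says that $S$ satisfies no identity $x^{m+1}\le x$ with $m\ge1$; see Lemma~\ref{lem:T2}. It cannot be omitted from Theorem~\ref{thm:main}: by Theorem~\ref{thm:natural}, the excluded case of Problem~\ref{prob} contains the finite axiomatizability problem for quasivarieties of groups of finite exponent. For non-natural \ais{}s satisfying $x^{m+1}\le x$, other than those in Corollary~\ref{cor:comb}, we leave Problem~\ref{prob} open.
\end{remark}

The proof is organized around three \ais{}s. The first is the 2-element distributive lattice $D_2$. The second is $\Zm$, the linearly ordered infinite cyclic group with maximum as addition. The third is $\fZ$, where $\flat(G)$ denotes a group $G$ with an adjoined zero and with $a+b:=0$ for $a\ne b$. In Sect.~\ref{sec:structure} we examine what it means for $\V(S)$ to omit them. In Sect.~\ref{sec:identities} we construct a series of identities for each of the resulting cases, and in Sect.~\ref{sec:languages} we show that these series cannot be derived from identities of $S$ in boundedly many variables. Sect.~\ref{sec:proofs} completes the proofs.

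Standard facts on inverse semigroups are used freely; see \cite{Law99,Pet84}.

\section{Inverse ai-semirings}
\label{sec:structure}

Modulo the \ais\ axioms, every identity is equivalent to finitely many identities $\bp\le P$ in the same variables, where $\bp$ is a word and $P$ is a finite nonempty set of words, identified with its sum. Words are nonempty unless stated otherwise.

\begin{lemma}
\label{lem:T2}
For an \ais\ $S$, one has $T_2\notin\V(S)$ if and only if $S$ satisfies $x^{m+1}\le x$ for some $m\ge1$.
\end{lemma}

\begin{proof}
All these identities fail in $T_2$. Conversely, let $\bp\le P$ hold in $S$ and fail in $T_2$. Then $P$ consists of single letters and $\bp\notin P$. If $\bp$ is not a letter, identify all variables with $x$. If it is a letter, substitute $x^2$ for it and $x$ for the other variables.
\end{proof}

In the rest of this section, $S$ is an inverse \ais. We often use the following properties of an idempotent $e\in S$.
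\begin{itemize}
\item[(I1)] If $a\in eS$, $b\in Se$, and $ab=e$, then $a=b^{-1}$, because $aba=a$ and $bab=b$.
\item[(I2)] The conditions $ea=e$, $ae=e$, $ea^{-1}=e$, and $e\preceq a$ are equivalent.
\item[(I3)] If $a\in eSe$ and $a\le e$, then $a=aa^{-1}a\le ea^{-1}e=a^{-1}$.
\end{itemize}
Partial maps act on the right. In the Wagner--Preston representation, $a\in S$ is defined at a point $p\in S$ if $paa^{-1}=p$, and then sends $p$ to $pa$. This embeds the inverse semigroup $(S,\cdot)$ into $I(S)$. If $S$ is natural, the embedding also turns sums into intersections. Indeed, $a+b\preceq a,b$; and if $a$ and $b$ are defined and agree at $p$, then their common lower bound $p^{-1}pa$ is defined at $p$, whence so is $a+b$.

A word over $\{x,x^{-1}\}$ is \emph{balanced} if its exponent sum is 0. The exponent sums of all prefixes of a word, including the empty one, fill an interval of integers; the difference of its endpoints is the \emph{span} of the word. In any inverse semigroup, a balanced word of span $r$ equals an idempotent $x^{-i}x^rx^{-j}$ with $i,j\ge0$ and $i+j=r$, zero powers being omitted; see \cite[Chapter~IX]{Pet84}.

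\begin{lemma}
\label{lem:infinite}
If no power of $x\in S$ is an idempotent, then $\V(S)$ contains $\Zm$ or $\fZ$. If moreover $x^2\le x$, then $\Zm\in\V(S)$.
\end{lemma}

\begin{proof}
Let $M$ be the inverse subsemigroup generated by $x$, and let $A$ be the subsemiring of all sums of elements of $M$. For $a,b\in A$, put $a\sim b$ if $fa=fb$ for some idempotent $f\in M$. This equivalence is compatible with addition and right multiplication. It is compatible with left multiplication too, since $(wfw^{-1})w=wf$ for $w\in M$. All idempotents of $M$ become the identity element of $A/{\sim}$, so the image of $M$ is a cyclic group $G$.

Suppose that $G$ has finite order $m$. Then $fx^m=f$ for an idempotent $f\in M$. Passing to a $\preceq$-smaller idempotent, we may assume that $f=x^{-N}x^{2N}x^{-N}$ for a multiple $N$ of $m$. By (I2), $x^{2N}=x^Nfx^N=f$, a contradiction. Thus $G$ is infinite.

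If two distinct elements of $G$ are comparable, as happens when $x^2\le x$, then $1<g$ for some $g\in G$, and the integer powers of $g$ form a copy of $\Zm$. Otherwise the sums of two or more distinct elements of $G$ lie outside $G$. They form a set absorbing both operations, and collapsing it yields $\fZ$.
\end{proof}

\begin{lemma}
\label{lem:B2orZ}
If $T_2\in\V(S)$ and $\Zm\notin\V(S)$, then $\V(S)$ contains $B_2$ or $\fZ$.
\end{lemma}

\begin{proof}
If $S$ satisfies no identity $x^m\approx x^{2m}$, apply Lemma~\ref{lem:infinite} to a direct power of $S$. So let $S$ satisfy $x^m\approx x^{2m}$. By Lemma~\ref{lem:T2} there is $x\in S$ with $x^{m+1}\not\le x$. The idempotent $x^m=x^{-m}$ commutes with $x^{\pm1}$ and is the identity element of a subgroup containing $x^mx^{\pm1}$. Hence every balanced word of span at least $m$ has the value $x^m$ in $S$.

We also evaluate words in $B_2$, by $x\mapsto e_{12}$ and $x^{-1}\mapsto e_{21}$. The words with nonzero values in $B_2$ are those of span 1. Two such words that are equal in $B_2$ are equal in $S$.

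We claim that if $\bw$ has span 1 and $\bv\le\bw$ in $S$, then $\bv=\bw$ in $B_2$. Suppose not. Multiplying on both sides by suitable words of span 1, we may assume that $\bw=x$ and that $\bv$ has span at least 2. The element $(\bv x^{-1})^m\le xx^{-1}$ is an idempotent, so it is the value of the balanced word $\mathbf h:=(\bv x^{-1})^m(x\bv^{-1})^m$. Thus $\mathbf hx\le x$ in $S$, and some prefix of $\mathbf h$ has exponent sum $-1$ or $2$.

Take any balanced word, with interval $[\ell,r]$ say. It has a letter $x$ following a prefix of exponent sum $\ell$, and one following a prefix of exponent sum $r-1$. Therefore, replacing each letter $x$ by $\mathbf hx$ and keeping the letters $x^{-1}$ gives a balanced word of larger span, whose value in $S$ is less than or equal to the original value. Starting from $xx^{-1}$ and iterating, we get $x^m\le xx^{-1}$. Then $x^{m+1}\le x$, and this contradiction proves the claim.

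Now let two sums of words be equal in $S$, and let one of them be nonzero in $B_2$. That sum equals a single word $\bw$ of span 1 in both $B_2$ and $S$. By the claim, all summands of the other sum equal $\bw$ in $B_2$. Hence $B_2$ is a homomorphic image of the subsemiring of $S$ generated by $x$ and $x^{-1}$.
\end{proof}

\begin{lemma}
\label{lem:eps}
Suppose that $\Zm\notin\V(S)$.
\begin{enumerate}
\item Let $u_1,\dots,u_r\le s$ in $S$ and $e:=ss^{-1}$. Then $\eps:=\prod_{i=1}^r eu_is^{-1}$ is an idempotent of $eSe$ with $\eps\le e$. In the Wagner--Preston representation, each $u_i$ sends the point $\eps$ to $\eps s$.
\item If $D_2\notin\V(S)$, then $S$ is natural.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in eSe$ and $x\le e$. Then $x^2\le x$, so some power $x^m$ is an idempotent by Lemma~\ref{lem:infinite}. We have $x^{-1}=x^{-1}xx^{-1}\le x^{-2}$, and (I3) gives
\[
x^m\le x\le x^{-1}\le x^{-m}=x^m.
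\]
Thus $x$ is an idempotent. This applies to each $eu_is^{-1}$, so $\eps$ is an idempotent of $eSe$ with $\eps\le e$ and $(\eps u_i)(s^{-1}\eps)=\eps$. By (I1), $\eps u_i=\eps s$. Finally, $\eps u_iu_i^{-1}=(\eps s)(\eps s)^{-1}=\eps$, so $u_i$ is defined at $\eps$.

(2) Apply (1) to a single element $u\le s$. If $\eps\ne e$, then $\{\eps,e\}$ is a copy of $D_2$. Hence $\eps=e$ and $s=eu\preceq u$. In particular, $a+b\preceq a,b$ for all $a,b\in S$. If $d\preceq a,b$, then $dd^{-1}(a+b)=d+d=d$, that is, $d\preceq a+b$.
\end{proof}

For an idempotent $\omega\in S$, let
\[
S_\omega:=\{x\in S\mid \omega x=\omega\ \text{ and }\ \omega\le x\}.
\]

\begin{lemma}
\label{lem:zero}
\emph{(1)} The set $S_\omega$ is a subsemiring closed under inversion, in which $\omega$ is neutral for addition and absorbing for multiplication. The map $x\mapsto x+\omega$ is a semigroup homomorphism from $\{x\in S\mid\omega x=\omega\}$ to $(S_\omega,\cdot)$.

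\emph{(2)} If a product of elements of $S_\omega$ equals $\omega$, then so does every product in $S_\omega$ that involves each of these elements.
\end{lemma}

\begin{proof}
(1) For $x\in S_\omega$, (I2) gives $\omega=x^{-1}\omega x^{-1}\le x^{-1}xx^{-1}=x^{-1}$. The rest is immediate from (I2) and distributivity.

(2) Let $x\in S_\omega$, $x^2=\omega$, and $e:=xx^{-1}$. Then $(e+x)e=e+\omega=e$, so $e+x=e$ by (I1). Hence $x=xx^{-1}x\le ex^{-1}x=xx^{-2}x=\omega$, and $x=\omega$. It follows that no element of $S_\omega$ other than $\omega$ has a power equal to $\omega$.

If $x,y,z\in S_\omega$ and $xy=\omega$, we obtain in turn $(yx)^2=\omega$, $yx=\omega$, $(xzy)^2=\omega$, and $xzy=\omega$. So a product equal to $\omega$ keeps its value when factors are inserted. A high power of the second product in the statement arises from the first product by insertions, and the claim follows.
\end{proof}

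\section{Four series of identities}
\label{sec:identities}

\subsection{Identities of all inverse \ais{}s}
For $n\ge3$ and $1\le i\le n$, put
\[
\bq_n:=z_0z_1\cdots z_n,\qquad \mathbf a_i:=z_0\cdots z_{i-1},\qquad \mathbf b_i:=z_i\cdots z_n,\qquad
\bt_n:=\sum_{i=1}^n\mathbf a_i\mathbf b_{i+1},
\]
where $\mathbf b_{n+1}:=\mathbf b_1$. The identity $\bq_n\le\bt_n$ holds in lattice-ordered groups but need not hold in natural \ais{}s. A weaker form of it holds in general.

\begin{proposition}
\label{prop:cyclic}
Every inverse \ais\ satisfies, for all $n\ge3$, the identity
\begin{equation}
\label{eq:cyclic}
\bq_n^2\le\bt_n^2+\bq_n\bt_n+\bt_n\bq_n.
\end{equation}
\end{proposition}

\begin{proof}
Let $q,a_i,b_i,t$ be the values of the above terms in an inverse \ais\ $S$, with indices taken modulo $n$. Thus $a_ib_i=q$ for all $i$. Put $s:=q+t$ and $e:=ss^{-1}$.

The main step is to prove that $s\preceq t$. It suffices to show that $ets^{-1}=e$, since then $et=s$ by (I1). Replacing $a_i$ by $ea_i$ and $b_i$ by $b_is^{-1}$, we may assume during this step that
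\[
a_i\in eS,\qquad b_i\in Se,\qquad q+t=e,
\]
and we have to show that $t=e$.

The set $C:=\{u\in eSe\mid u+t=e\}$ contains $q$. It is a subsemigroup, because $e=(u+t)(v+t)\le uv+t\le e$ for $u,v\in C$. Let $H$ be the inverse subsemigroup generated by $C$. For $x,y\in eS$, write $x\lesssim y$ if $gx\le hy$ for some $g,h\in H$. This relation is transitive: if $gx\le hy$ and $g_1y\le h_1z$, then
\[
g_1^{-1}g_1h^{-1}gx\le g_1^{-1}g_1h^{-1}hy=h^{-1}hg_1^{-1}g_1y\le h^{-1}hg_1^{-1}h_1z.
\]

Fix $i$ and put $c:=a_i+a_{i+1}$, $b:=b_{i+1}$, and $u:=cb=a_ib_{i+1}+q$. Since $q\le u\le e$, we have $u\in C$. As idempotents commute, $u^{-1}c=b^{-1}c^{-1}c=u^{-1}ub^{-1}$. In the same way, $q=a_{i+1}b$ gives $q^{-1}a_{i+1}=q^{-1}qb^{-1}$. Therefore
\[
q^{-1}qu^{-1}a_i\le q^{-1}qu^{-1}c=u^{-1}uq^{-1}a_{i+1},
\]
so $a_i\lesssim a_{i+1}$. Going around the cycle, we get $a_2\lesssim a_1$. Multiplying by $b_2$ on the right, we find $g,h\in H$ with $gq\le ha_1b_2\le ht$.

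By (I3), $v\le v^{-1}$ for all $v\in C$. Hence there are $v,w\in C$ with $v\le gq$ and $h\le w^{-1}$, and so $wv\le ww^{-1}t$. The element $k:=e+ww^{-1}$ is an idempotent, and $e=wv+t\le kt$. Then $k=ke\le k^2t=kt\le k$. Thus $kt=k$, and $tk=k$ by (I2). Since $kw=w$, we obtain $w=tkw=tw\le t$, whence $e=w+t=t$. This completes the main step.

Return to the original elements. As $s\preceq t$, we can write $s=tf=f't$ with idempotents $f,f'$. The sum $d:=f+f'$ commutes with all idempotents, in particular with $d^{-1}d$, and $d^2=f+f'+ff'=d^3$. Hence $d=d^{-1}d^2=d^{-1}d^3=d^2\ge ff'$. It follows that
\[
q^2\le s^2=tff't\le t(f+f')t=st+ts=t^2+qt+tq.\qedhere
\]
\end{proof}

\subsection{Identities of natural \ais{}s}
Let $\pi_1,\dots,\pi_r$ be permutations of a finite set $K$, and let $\lambda,\mu\in K$ be distinct. For $n\ge2$, let $\Gamma_n$ be the graph formed by $r$ cycles of length $2n$ that share one vertex $o$ and are otherwise disjoint. Call a vertex \emph{even} or \emph{odd} according to its distance from $o$, and direct each edge from its even end to its odd end. In the $l$th cycle, choose one edge $d$ at $o$ and put $\pi_d:=\pi_l$. For all other edges $d$, let $\pi_d$ be the identity permutation.

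As variables we take the edges of $\Gamma_n$ and the pairs $(v,i)$, where $v$ is a vertex and $i\in K$. Consider the following set of words of length 3:
\[
U_n:=\{(v,i)\,d\,(v',i\pi_d)\mid d\colon v\to v'\text{ is an edge of }\Gamma_n,\ i\in K\}.
\]
We fix an edge $d_0\colon o\to v_0$ and form the identity
\begin{equation}
\label{eq:cover}
(o,\mu)\,d_0\,(v_0,\lambda\pi_{d_0})\le U_n.
\end{equation}
Encoding hypergraphs by sums of short words goes back to \cite{JRZ}, and the prism identities of \cite{SY} resemble the case of one cycle and $|K|=2$. The permutations allow us to adapt the construction to an arbitrary identity that fails in $\IN$.

\begin{proposition}
\label{prop:cover}
Let $S$ be a natural \ais\ that is not equationally equivalent to $\IN$. Then $K,\pi_1,\dots,\pi_r,\lambda,\mu$ can be chosen so that $S$ satisfies \eqref{eq:cover} for all $n\ge2$.
\end{proposition}

\begin{proof}
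We regard $S$ as a subsemiring of some $I(\Omega)$ closed under inversion. An identity $\bp\le P$ fails under an evaluation by partial injections exactly when there are points $\kappa,\lambda$ such that every word of $P$ sends $\kappa$ to $\lambda$ while $\bp$ does not. Only finitely many points are needed to witness this, so $S\in\V(\IN)$. Hence some identity $\bp\le P$ of $S$, in variables $z_1,\dots,z_r$ say, fails in $\IN$.

Choose finite partial injections $\pi_1,\dots,\pi_r$ and points $\kappa,\lambda$ that witness the failure. If $\bp$ is undefined at $\kappa$, follow $\bp$ from $\kappa$ and extend the maps, using a new point at every undefined step. In either case $\bp$ now sends $\kappa$ to a point $\mu\ne\lambda$. Extend all $\pi_l$ to permutations of a finite set $K$. Since $S$ satisfies $\bp\le P$, for any $g_1,\dots,g_r\in S$ and any points $\alpha_i\in\Omega$ $(i\in K)$ we have
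\begin{equation}
\label{eq:collapse}
\text{if $\alpha_ig_l=\alpha_{i\pi_l}$ for all $i$ and $l$, then $\alpha_\lambda=\alpha_\mu$.}
\end{equation}

Evaluate the variables of \eqref{eq:cover} in $S$, and suppose that all words of $U_n$ send a point $\alpha$ to a point $\beta$. Let $\alpha_{v,i}$ be the image of $\alpha$ under $(v,i)$ if $v$ is even, and the preimage of $\beta$ under $(v,i)$ if $v$ is odd. Each edge $d\colon v\to v'$ then sends $\alpha_{v,i}$ to $\alpha_{v',i\pi_d}$. Let $d_1,\dots,d_{2n}$ be the consecutive edges of the $l$th cycle, starting from $o$ with the chosen edge. The element $g_l:=d_1d_2^{-1}d_3\cdots d_{2n}^{-1}$ of $S$ sends $\alpha_{o,i}$ to $\alpha_{o,i\pi_l}$ for all $i$. By \eqref{eq:collapse}, $\alpha_{o,\mu}=\alpha_{o,\lambda}$. Hence the left-hand side of \eqref{eq:cover} sends $\alpha$ to $\beta$.
\end{proof}

\subsection{Identities in the absence of $\Zm$}
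For $n\ge2$ and $m\ge1$, consider the identities
\begin{align}
ab^{m+1}y_1&\le aby_1+\sum_{i=1}^{n-1}(x_iy_i+x_iy_{i+1})+ay_n,\label{eq:A}\\
x_1y_1x_2y_2\cdots x_ny_n&\le y_1+\sum_{i=1}^{n-1}(x_iy_i+x_iy_{i+1})+x_ny_n+x_n.\label{eq:B}
\end{align}

\begin{proposition}
\label{prop:zigzag}
Let $S$ be an inverse \ais\ with $\Zm\notin\V(S)$. Then $S$ satisfies \eqref{eq:B} for all $n\ge2$. If all subsemirings $S_\omega$ satisfy $x^{m+1}\le x$, then $S$ also satisfies \eqref{eq:A} for all $n\ge2$.
\end{proposition}

\begin{proof}
Evaluate the identity in question in $S$, and let $q$ and $t$ be the values of its left-hand and right-hand sides. It suffices to prove that
\begin{equation}
\label{eq:goal}
eq\le et\quad\text{whenever $t\le s$ and $e=ss^{-1}$.}
\end{equation}
Indeed, for $s=t$ this gives $t=e(t+q)\preceq t+q$, and for $s=t+q$ it gives $t+q=e(t+q)=et\preceq t$. Together these yield $t+q=t$.

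Let $t\le s$, and let $\eps\le e$ be the idempotent that Lemma~\ref{lem:eps}(1) assigns to $s$ and the summands of $t$. In the Wagner--Preston representation, each summand sends $\eps$ to $\eps s$.

Consider \eqref{eq:B}. Since the $y_i$ act injectively, $\eps=\eps x_1=\dots=\eps x_n$. The summand $x_n$ now gives $\eps s=\eps$, and then $\eps y_i=\eps x_iy_i=\eps$ for all $i$. By (I2), also $\eps s^{-1}=\eps$. So the homomorphism $z\mapsto z+\eps$ into $S_\eps$ is defined at $s$, $s^{-1}$, and all $x_i,y_i$. By its definition, $\eps$ is a product of these elements, while the product $eq=ss^{-1}x_1y_1\cdots x_ny_n$ involves each of them. Lemma~\ref{lem:zero}(2), applied to their images, gives $eq+\eps=\eps$. Hence $eq\le\eps=\eps y_1\le ey_1\le et$.

Consider \eqref{eq:A}. Here injectivity gives $\eps ab=\eps x_1=\dots=\eps x_{n-1}=\eps a$. The idempotent $\omega:=a^{-1}\eps a$ thus satisfies $\omega b=\omega$ and $a\omega=\eps a=\eps ab$. Since $b+\omega\in S_\omega$, we have $b^{m+1}\le(b+\omega)^{m+1}\le b+\omega$. Therefore
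\[
eq\le eaby_1+ea\omega y_1=(e+\eps)aby_1=eaby_1\le et.
\]
This proves \eqref{eq:goal} in both cases.
\end{proof}

\section{Closed languages}
\label{sec:languages}

Let $X$ be a countably infinite alphabet containing the variables under consideration. A language $L\subseteq X^+$ is \emph{closed} for an \ais\ $S$ if $\bw\in L$ whenever $S$ satisfies an identity $\bw\le U$ with $U\subseteq L$. Intersections of closed languages are closed. For any evaluation of $X$ in a member of $\V(S)$, the words whose values are less than or equal to a given element form a closed language. If that member is a subsemiring of some $I(\Omega)$, the same holds for the words that send a given point $\alpha$ to a given point $\beta$.

A \emph{substitution} $\varphi$ assigns a finite nonempty set of words to each variable. It extends to words and to sets of words by concatenation and union. The next lemma is a standard use of the syntactic semiring of a language; cf.\ \cite{Pol01}.

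\begin{lemma}
\label{lem:syntactic}
Let an \ais\ $S$ have an identity basis in $k-2$ variables. If $L$ is not closed for $S$, then there are an identity $\bp\le P$ of $S$ in at most $k$ variables and a substitution $\varphi$ such that $\varphi(P)\subseteq L$ and $\varphi(\bp)\nsubseteq L$.
\end{lemma}

\begin{proof}
In the \ais\ of finite nonempty subsets of $X^+$, identify $A$ with $B$ if $\bu A\bv\subseteq L\Leftrightarrow\bu B\bv\subseteq L$ for all $\bu,\bv\in X^*$. This is a congruence. As $L$ is not closed, the quotient violates an identity of $S$, and hence it violates an identity $\bp_0\le P_0$ of $S$ in $k-2$ variables. So $\bu\varphi(P_0)\bv\subseteq L$ and $\bu\varphi(\bp_0)\bv\nsubseteq L$ for some $\varphi,\bu,\bv$. Take the identity $x\bp_0y\le xP_0y$ with new variables $x,y$ and put $\varphi(x):=\{\bu\}$ and $\varphi(y):=\{\bv\}$, omitting $x$ or $y$ if the corresponding word is empty.
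\end{proof}

The convexity argument in the next proof is in the spirit of \cite{AEI03}.

\begin{proposition}
\label{prop:rank-max}
Every inverse \ais\ $S$ with $\Zm\in\V(S)$ has infinite rank.
\end{proposition}

\begin{proof}
Let $[\bw]$ be the vector that counts the occurrences of each letter in $\bw$. If $\bp\le P$ holds in $\Zm$, then $[\bp]$ lies in the convex hull of $\{[\bu]\mid\bu\in P\}$. Otherwise a separating linear form with integer coefficients would give a refuting evaluation.

Suppose that $S$ has a basis in $k-2$ variables, and take $n>2(k+1)4^k$. The summands of $\bt_n$ have the vectors $[\bq_n]+\delta_i$, where
\[
\delta_i:=-[z_i]\ \text{ for }1\le i<n,\qquad\delta_n:=[z_1]+\dots+[z_{n-1}].
\]
Let $\Delta:=\{\delta_i,\ \delta_i+\delta_j\mid1\le i,j\le n\}$ and $L:=\{\bw\mid[\bw]\in2[\bq_n]+\Delta\}$. The language $L$ contains the words on the right of \eqref{eq:cyclic}. It does not contain $\bq_n^2$, since $0\notin\Delta$. By Proposition~\ref{prop:cyclic}, $L$ is not closed. Take $\bp\le P$ and $\varphi$ from Lemma~\ref{lem:syntactic}, and choose $\bw\in\varphi(\bp)\setminus L$. By Carath\'eodory's theorem, $[\bp]$ is a convex combination of at most $k+1$ vectors $[\bu]$ with $\bu\in P$.

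Each coordinate takes at most five values on $\Delta$. Therefore, if $\varphi(x)$ contains two words with different vectors, then $x$ occurs at most four times in each word of $P$, and hence at most four times in $\bp$. So, for every variable $x$, the words that replace the occurrences of $x$ in forming $\bw$ have at most four different vectors.

For each $x$ occurring in $\bp$, choose one of its occurrences uniformly at random and let $\psi(x)$ be the vector of the word that replaces it. For any other variable $x$, let $\psi(x)$ be the vector of a fixed word of $\varphi(x)$. Extend $\psi$ linearly. There are at most $4^k$ possible maps $\psi$, and $[\bw]$ is the mean of $\psi([\bp])$. Moreover, $\psi([\bu])\in2[\bq_n]+\Delta$ for all $\bu\in P$. Thus $[\bw]-2[\bq_n]$ is a convex combination of at most $(k+1)4^k$ elements of $\Delta$, and so
\[
[\bw]-2[\bq_n]=\sum_{i=1}^n\mu_i\delta_i,\qquad\mu_i\ge0,\qquad1\le\sum_{i=1}^n\mu_i\le2,
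\]
where some $\mu_i$ is zero by the choice of $n$. The numbers $\mu_n-\mu_i$ with $i<n$ are coordinates of this vector, so they are integers. Hence all $\mu_i$ are integers. Then the vector lies in $\Delta$, contrary to $\bw\notin L$.
\end{proof}

In the remaining cases $\V(S)$ contains $B_2$ or $\fZ$. Both have a subsemiring isomorphic to $\flat(\{1\})$. Consequently, $Y^+$ is closed for every $Y\subseteq X$, and in every identity $\bp\le P$ of $S$, each variable of $\bp$ occurs in $P$.

\begin{lemma}
\label{lem:local}
Let $\V(S)$ contain $B_2$ or $\fZ$. Suppose that for each $n\ge2$ there is a language $L$ such that
\begin{itemize}
\item $L$ is not closed for $S$;
\item each word of $L$ involves at most three distinct letters;
\item $L\cap Y^+$ is closed for $S$ whenever $Y\subseteq X$ and $|Y|<n$.
\end{itemize}
Then $S$ has infinite rank.
\end{lemma}

\begin{proof}
Suppose that $S$ has a basis in $k-2$ variables. Take $L$ for some $n>3k+12$, and take $\bp\le P$ and $\varphi$ from Lemma~\ref{lem:syntactic}. For each variable $x$ of this identity, the words of $\varphi(x)$ are factors of words of $L$, so each involves at most three letters. Fix $\mathbf d_x\in\varphi(x)$, and let $Y_0$ be the set of letters of all $\mathbf d_x$. Then $|Y_0|\le3k$.

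If $Y_0\subseteq Y$ and $|Y|<n$, then $\varphi_Y(x):=\varphi(x)\cap Y^+$ defines a substitution with $\varphi_Y(P)\subseteq L\cap Y^+$. As this language is closed, $\varphi_Y(\bp)\subseteq L$.

Let $\bw\in\varphi(\bp)\setminus L$. If $\bw$ involves at most three letters, adding them to $Y_0$ gives a set $Y$ with $\bw\in\varphi_Y(\bp)\subseteq L$, a contradiction. Otherwise, among the factors of $\bw$ that replace the occurrences of variables in $\bp$, keep at most four that together involve at least four letters. Change every other factor to the corresponding $\mathbf d_x$. The resulting word is not in $L$, but it lies in $\varphi_Y(\bp)$ for some $Y\supseteq Y_0$ with $|Y|\le3k+12$. This is again a contradiction.
\end{proof}

We need the known fact that
\begin{equation}
\label{eq:BOmega}
B_\Omega\in\V(B_2)\quad\text{for every set }\Omega.
\end{equation}
To see this, view the nonzero elements of $B_\Omega$ as arrows. If $\bp\le P$ fails in $B_\Omega$, then the words of $P$ become walks from some $\alpha$ to some $\beta$, while $\bp$ does not. So either a letter of $\bp$ has the value 0, or two points that ought to coincide are distinct. A map $\Omega\to\{1,2\}$, separating these points in the latter case, transfers the failure to $B_2$.

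To treat $B_2$ and $\fZ$ together, we put $\widehat L:=L$ if $B_2\in\V(S)$. If $B_2\notin\V(S)$, we let $\widehat L$ be the set of all words obtained from words of $L$ by rearranging their letters. A \emph{network} is a finite directed graph whose edges are distinct letters of $X$, with two distinct vertices $\sigma$ and $\tau$, such that each simple directed cycle is a loop at $\sigma$ or at $\tau$. Its \emph{routes} are the directed walks from $\sigma$ to $\tau$, read as words.

\begin{lemma}
\label{lem:network}
If $\V(S)$ contains $B_2$ or $\fZ$ and $W$ is the set of routes of a network, then $\widehat W$ is closed for $S$.
\end{lemma}

\begin{proof}
We evaluate all letters that are not edges at the zero. If $B_2\in\V(S)$, evaluate each edge at the corresponding arrow in $B_\Omega$, where $\Omega$ is the vertex set, and use \eqref{eq:BOmega}.

Otherwise $\fZ\in\V(S)$; let $g$ generate its group. For an integer-valued function $h$ on the vertices, evaluate each edge $v\to v'$ at $g^{h(v')-h(v)}$. The words with value $g^{h(\tau)-h(\sigma)}$ form a closed language. The intersection of these languages over all $h$ consists of the words $\bw$ over the edges for which $[\bw]$ is a flow of value 1 from $\sigma$ to $\tau$. Such a flow is the sum of a path from $\sigma$ to $\tau$ and of simple cycles. As the cycles are loops at $\sigma$ or $\tau$, the intersection equals $\widehat W$.
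\end{proof}

\begin{proposition}
\label{prop:rank-nat}
Let $S$ be a natural \ais\ such that $\V(S)$ contains $B_2$ or $\fZ$. If $S$ is equationally equivalent to neither $B_2$ nor $\IN$, then $S$ has infinite rank.
\end{proposition}

\begin{proof}
Take the data from Proposition~\ref{prop:cover} and put $L:=\widehat{U_n}$. Since $\lambda\ne\mu$, the left-hand side of \eqref{eq:cover} is not in $L$, so $L$ is not closed. By Lemma~\ref{lem:local}, it remains to show that $L\cap Y^+$ is closed if $|Y|<n$.

Delete from each of the $r$ cycles of $\Gamma_n$ one edge that is not in $Y$. This leaves a spanning tree $\Theta$. Spreading colors from $o$ along $\Theta$, we can give each pair $(v,i)$ a color in $K$ so that pairs with the same $v$ have distinct colors, while $(v,i)$ and $(v',i\pi_d)$ have the same color for each edge $d\colon v\to v'$ of $\Theta$. Extend $\Theta$ to a network by new vertices $\sigma,\tau$, by the edges $(v,i)\colon\sigma\to v$ for even $v$, and by the edges $(v,i)\colon v\to\tau$ for odd $v$. The set $W$ of routes consists of all words $(v,i)\,d\,(v',j)$ with $d\colon v\to v'$ in $\Theta$. The words of $U_n\cap Y^+$ are exactly the routes over $Y$ whose first and last letters have the same color.

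Suppose that $B_2\in\V(S)$. Then $S\notin\V(B_2)$. In the Wagner--Preston representation, $S$ embeds into the direct product of its restrictions to the orbits. By \eqref{eq:BOmega}, some element of $S$ is defined at two distinct points $\alpha,\alpha'$ of one orbit. Thus there are an idempotent $e\in S$ fixing both points and an element $g\in S$ with $\alpha g=\alpha'$. For $c\in K$, evaluate the pairs $(v,i)$ of color $c$ at $g$ if $v$ is even and at $g^{-1}$ if $v$ is odd, and evaluate all other letters at $e$. Let $C_c$ be the closed language of all words that fix $\alpha$. A route has one of the values $e$, $geg^{-1}$, $ge$, $eg^{-1}$, and only the first two fix $\alpha$. So a route lies in $C_c$ if and only if both or neither of its first and last letters have color $c$.

If $B_2\notin\V(S)$, use the same evaluation in $\fZ$, where now $e$ is the identity element and $g$ generates the group. Let $C_c$ consist of the words with value $e$. This closed language contains the same routes as before, and it is invariant under rearrangements.

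In both cases $L\cap Y^+=Y^+\cap\widehat W\cap\bigcap_{c\in K}C_c$, which is closed by Lemma~\ref{lem:network}.
\end{proof}

\begin{proposition}
\label{prop:rank-D2}
Let $S$ be an inverse \ais\ with $T_2,D_2\in\V(S)$ and $\Zm\notin\V(S)$. Then $S$ has infinite rank.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:B2orZ}, $\V(S)$ contains $B_2$ or $\fZ$, so it suffices to find languages as in Lemma~\ref{lem:local}. Let $R\in\V(S)$ be the direct product of the inverse \ais{}s $S_\omega$ over all idempotents $\omega\in S$.

\smallskip
\emph{Case 1: $R$ satisfies $x^{m+1}\le x$ for some $m\ge1$.} Let $A$ be the set of words on the right of \eqref{eq:A}, and put $L:=\widehat A$. By Proposition~\ref{prop:zigzag}, $L$ is not closed.

Let $|Y|<n$, and choose $j$ with $y_j\notin Y$. Consider the network with vertices $\sigma,1,2,\tau$ and edges
\begin{gather*}
a\colon\sigma\to1,\qquad x_i\colon\sigma\to2\ \ (i<j),\qquad x_i\colon\sigma\to1\ \ (i\ge j),\\
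b\colon1\to2,\qquad y_i\colon2\to\tau\ \ (i<j),\qquad y_i\colon1\to\tau\ \ (i>j).
\end{gather*}
All words of $A\cap Y^+$ are routes. Suppose that $S$ satisfies $\bw\le U$ with $U\subseteq L\cap Y^+$. Then $\bw\in Y^+$, and by Lemma~\ref{lem:network}, $\bw\in\widehat{\{\bw_0\}}$ for a route $\bw_0$. Evaluate the letters of $\bw$ at the top of $D_2$ and all other letters at the bottom. This shows that $\bw_0$ involves all letters of some word of $A$. Every route has the form $aby_l$ with $l<j\le n$, or $ay_l$, or $x_iy_l$, and such a word involves all letters of a word of $A$ only if it belongs to $A$. Hence $\bw\in L$, and $L\cap Y^+$ is closed.

\smallskip
\emph{Case 2: $R$ satisfies no such identity.} By Lemmas~\ref{lem:T2} and~\ref{lem:B2orZ}, $\V(R)$ contains $B_2$ or $\fZ$. In this case the hat refers to $R$ rather than to $S$. Let $B$ consist of the words on the right of \eqref{eq:B} and of all words $x_1^ly_1$ and $x_ny_n^l$ with $l\ge0$. Put $L:=\widehat B$. By Proposition~\ref{prop:zigzag}, $L$ is not closed for $S$. We show that if $|Y|<n$, then $L\cap Y^+$ is closed for $R$, and hence for $S$.

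Let $R$ satisfy $\bw\le U$ with $U\subseteq L\cap Y^+$, and let $Z\subseteq Y$ be the set of letters of $\bw$. By Lemma~\ref{lem:zero}(1), $R$ has an element $\theta$ that is neutral for addition and absorbing for multiplication. Substitute $\theta$ for all letters outside $Z$. Since $R$ has an idempotent other than $\theta$, we see that $U\cap Z^+$ is nonempty and that $R$ satisfies $\bw\le U\cap Z^+$.

Split $Z$ into \emph{blocks}, that is, maximal sets of consecutive terms of the sequence
\[
y_1,\ x_1,\ y_2,\ x_2,\ \dots,\ y_n,\ x_n.
\]
As $|Z|<n$, no block contains both $y_1$ and $x_n$. For a block $J$, put $v_J:=\sigma$ if $y_1\in J$ and $v_J:=\tau$ if $x_n\in J$; otherwise let $v_J$ be a new vertex. Make each $x_i\in J$ an edge $\sigma\to v_J$ and each $y_i\in J$ an edge $v_J\to\tau$. This is a network in which all words of $B\cap Z^+$ are routes. By Lemma~\ref{lem:network}, $\bw\in\widehat{\{\bw_0\}}$ for a route $\bw_0$, which must use every letter of $Z$.

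Each block contains an edge that is not a loop, whereas the non-loop edges of a route lie in one block. Hence $Z$ is a single block. If $y_1\in Z$, then all $y_i\in Z$ lead from $\sigma$ to $\tau$, and a route uses only one of them. So $Z\subseteq\{y_1,x_1\}$ and $\bw_0=x_1^ly_1$ for some $l\ge0$. Dually, $\bw_0=x_ny_n^l$ if $x_n\in Z$. In the remaining case $\bw_0=x_iy_j$, where $\{x_i,y_j\}$ is a block, so $j\in\{i,i+1\}$. Thus always $\bw_0\in B$, and $\bw\in L\cap Y^+$.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

The positive part of Theorem~\ref{thm:main} rests on earlier work. Identity \eqref{eq:G} below goes back to Garvatski\u{\i}'s study \cite{Gar71} of transformation semigroups with intersection, and the basis of $B_2$ is due to Shaprynski\u{\i} \cite[Theorem~1]{Sha}. For completeness we include a short proof. It uses the automata known from the theory of reversible languages \cite{Ang82}.

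\begin{proposition}
\label{prop:bases}
Within the class of \ais{}s, the identity
\begin{equation}
\label{eq:G}
xt\le xy+zy+zt
\end{equation}
and the four identities obtained from it by deleting one variable form a basis for $\IN$. Adding $xyt\le xyz+x'yt$, where any of $x,x',z,t$ may be deleted, gives a basis for $B_2$.
\end{proposition}

\begin{proof}
If $xy$, $zy$, and $zt$ send $\alpha$ to $\beta$, then $\alpha x=\alpha z$ by injectivity, so $xt$ sends $\alpha$ to $\beta$. Thus the first five identities hold in $\IN$. The additional ones hold in $B_2$ because there $y$ is defined at no more than one point.

Given a finite nonempty set $P$ of words, let $L$ be the set of all words $\bw$ such that $\bw\le P$ follows from the proposed basis. In this proof, $1$ is the empty word. The implication
\begin{equation}
\label{eq:rule}
xy,\ zy,\ zt\in L\ \Longrightarrow\ xt\in L\qquad(x,y,z,t\in X^*)
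\end{equation}
holds whenever the four products are nonempty. If there are no $\bu,\bv\in L$ with $\bu\bv\in L$, it holds without exception.

Suppose that $\bu,\bv,\bu\bv\in L$. For $\bw,\bw'\in L$, the words $\bw,\bu,\bu\bv$ yield $\bw\bv\in L$, and then $\bw\bv,\bv,\bw'$ yield $\bw\bw'\in L$. So $L$ is a subsemigroup. We adjoin $1$ to $L$ and check that \eqref{eq:rule} now holds without exception. The case $xt=1$ is trivial. If $zy=1$, the implication says that $L$ is a submonoid. If $xy=1$ and $z,t\ne1$, then $z,zz,zt\in L$ yield $t\in L$. The case $zt=1$ is dual.

Let $\Omega$ be the countable set of all nonempty residuals $L_\bu:=\{\bv\in X^*\mid\bu\bv\in L\}$ with $\bu\in X^*$. By \eqref{eq:rule}, two residuals with a common element coincide. Hence each letter $y$ induces a partial injection $L_\bu\mapsto L_{\bu y}$ of $\Omega$, and exactly one residual $\beta$ contains $1$. A word lies in $L$ if and only if it sends $L_1$ to $\beta$. Since $P\subseteq L$, every identity $\bp\le P$ of $\IN$ has $\bp\in L$, as required.

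With the additional identities, $\bu y\bv,\bu'y\bv'\in L$ implies $\bu y\bv'\in L$, and so $L_\bu=L_{\bu'}$. Then all letters act as elements of $B_\Omega$. By \eqref{eq:BOmega}, $\bp\in L$ for every identity $\bp\le P$ of $B_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:bases}, $B_2$ and $\IN$ are FB. Let $S$ be an inverse \ais\ with $T_2\in\V(S)$ that is equationally equivalent to neither of them. If $\Zm\in\V(S)$, then $S$ has infinite rank by Proposition~\ref{prop:rank-max}. If $\Zm\notin\V(S)$ and $D_2\in\V(S)$, the same holds by Proposition~\ref{prop:rank-D2}. If $\V(S)$ contains neither $\Zm$ nor $D_2$, then $S$ is natural by Lemma~\ref{lem:eps}(2), and $\V(S)$ contains $B_2$ or $\fZ$ by Lemma~\ref{lem:B2orZ}. Then Proposition~\ref{prop:rank-nat} applies.
\end{proof}

For Theorem~\ref{thm:natural} we also need the translation between quasi-identities of groups and identities of their flat extensions. It is due to Jackson \cite{Jac08} (see also \cite{RJZL}); we spell out the required version.

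\begin{proof}[Proof of Theorem~\ref{thm:natural}]
In a natural \ais, $x^{m+1}\le x$ means $x\preceq x^{m+1}$, that is, $x=x^{m+1}$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:T2}, it remains to consider a nontrivial $S$ that satisfies $x^{m+1}\approx x$. We must show that such an $S$ is FB exactly when the class of its subgroups has a finite basis of quasi-identities.

The natural \ais{}s satisfying $x^{m+1}\approx x$ have Clifford reducts. They form the variety $\mathbf C_m$ defined by
\[
x^{m+1}\approx x,\qquad x^my\approx yx^m,\qquad(x+y)^mx\approx x+y.
\]
Indeed, the last identity says that $x+y\preceq x$, which implies naturality as in Lemma~\ref{lem:eps}(2). This variety contains $\flat(G)$ for each group $G$ of exponent dividing $m$.

Call $\bp\le P$ \emph{regular} if each variable of $\bp$ occurs in $P$. A nontrivial natural \ais\ is not a group, so it contains a copy of $\flat(\{1\})$. Hence all identities $\bp\le P$ of $S$ are regular. To a regular identity we assign the quasi-identity $(\bp\le P)^*$ stating that if all words of $P$ have the same value, then $\bp$ has this value too. Modulo $x^m\approx1$, every group quasi-identity has this form: write its premises and conclusion as $\bw_i\approx1$ and $\bp\approx1$ with positive words, and let $P$ consist of the $\bw_i$ and the $m$th powers of all variables involved.

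A member $T$ of $\mathbf C_m$ satisfies a regular identity $\bp\le P$ if and only if all its subgroups satisfy $(\bp\le P)^*$. The forward direction holds because distinct elements of a subgroup are incomparable. For the converse, let $t$ be the value of $P$ under an evaluation in $T$, and put $e:=t^m$. Multiplication by $e$ is a homomorphism. It maps the values of all variables into the maximal subgroup at $e$, and the values of all words of $P$ to $t$. Hence $e\bp=t$, so $t\preceq\bp$ and $\bp\le t$.

Now let $\Sigma$ be a set of identities $\bp\le P$ of $S$. Suppose that $\Sigma$ defines $\V(S)$ within $\mathbf C_m$. If a group $G$ satisfies $x^m\approx1$ and $\Sigma^*$, then $\flat(G)\in\V(S)$, so $G$ satisfies all quasi-identities common to the subgroups of $S$. Conversely, suppose that $x^m\approx1$ and $\Sigma^*$ imply all these quasi-identities. If $T\in\mathbf C_m$ satisfies $\Sigma$, then its subgroups satisfy these quasi-identities, so $T\in\V(S)$. Thus a finite basis of either kind yields one of the other kind.
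\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comb}]
Every \ais\ with commutative idempotent multiplication is FB \cite{MR79}, and so is $B_2$. Conversely, let $S$ be FB, with a periodic combinatorial inverse reduct.

Suppose that $S$ satisfies $x^{m+1}\le x$ for some $m\ge1$. For $x\in S$ and large $k$, the element $\omega:=x^{km+1}$ is an idempotent with $\omega x=\omega\le x$. Thus $x\in S_\omega$, and $x=\omega$ by Lemma~\ref{lem:zero}(2). So the multiplication is idempotent.

Otherwise Theorem~\ref{thm:main} applies, and we only have to rule out $\V(S)=\V(\IN)$. Assume this equality. Identity \eqref{eq:G} fails in $D_2$ and in $\Zm$, as one sees by taking $x=t=1$ and $y=z<1$. Hence $S$ is natural by Lemma~\ref{lem:eps}(2), and it embeds into some $I(\Omega)$. Each $y\in S$ satisfies $y^N=y^{N+1}$ for all large $N$, so $y$ fixes every point fixed by $y^2$. Therefore $S$ satisfies $xyz\le xz+xy^2z$. This identity fails in $\IN$ when $x=z=1$ and $y$ is a transposition, a contradiction.
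\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rook}]
If $|\Omega|=1$, then $xy\approx x+y$ is a basis. If $\Omega$ is infinite, then $I(\Omega)$ is equationally equivalent to $\IN$, since the failure of an identity is witnessed by finitely many points. Let $1<|\Omega|<\infty$. Then $I(\Omega)$ contains a copy of $T_2$. It violates the identity $x^2\approx x^3$ of $B_2$, and it satisfies an identity $x^m\approx x^{2m}$, which fails in $\IN$. By Theorem~\ref{thm:main}, it is not FB.
\end{proof}

\end{document}
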